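\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title{Stable minimal surfaces in $\R^4$.\\
A curvature estimate with a sharp threshold for the normal curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schoen's curvature estimate is extended to oriented stable minimal surfaces in $\R^4$. It is shown that $|K|-K^\perp\le C(\varepsilon)R^{-2}$ at the centre of a stable geodesic ball of radius $R$ on which the negative part of the normal curvature $K^\perp$ has integral at most $2\pi-\varepsilon$. The threshold $2\pi$ is sharp. Nothing is assumed about the area, the topology, the covers of the surface or the positive part of $K^\perp$. For surfaces in $\R^3$ the hypothesis holds automatically. The estimate $|K|-|K^\perp|\le CR^{-2}$ is obtained when $K^\perp$ does not change sign, and is left as a conjecture in general.
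\end{abstract}

\section{Introduction}

Stability is a principal source of a priori estimates in the theory of minimal surfaces. For an oriented stable minimal surface in $\R^3$, Schoen [1] proved that the Gaussian curvature obeys
\begin{equation}\label{1.1}
|K|\le C R^{-2},
\end{equation}
where $R$ is the intrinsic distance to the boundary. This is the quantitative form of the theorem that a complete surface of this kind is a plane [2--4]. The constant depends neither on area nor on topology, and this is what makes the estimate so useful in compactness and regularity problems (see \emph{e.g.} [5]).

In $\R^4$ every complex curve is stable, so (\ref{1.1}) fails. Micallef [6] showed that a complete oriented parabolic stable surface is a complex curve for some orthogonal complex structure. Related results can be found in [7--9], and parabolicity has very recently been removed in [10]. The pointwise deviation from a complex curve is measured by two non-negative functions $|K|\mp K^\perp$, where $K^\perp$ is the normal curvature. They correspond to the two families of orthogonal complex structures. So the local problem is to estimate these functions, with constants independent of area and topology.

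A blow-up argument and [10] give $|K|\le C(R^{-2}+\sup|K^\perp|)$. To estimate only one of the two functions is a different matter, because the other may be unbounded. A sequence of such surfaces can acquire necks, branch points and arbitrarily many sheets. There need be no limit surface to which [10] applies.

Here we prove that for each $\varepsilon>0$
\begin{equation}\label{1.2}
\int_{B_R(y)}K^\perp_-\le 2\pi-\varepsilon
\quad\Longrightarrow\quad
(|K|-K^\perp)(y)\le C(\varepsilon)R^{-2},
\end{equation}
where $K^\perp_-=\max(-K^\perp,0)$. The implication is false for $\varepsilon=0$. For surfaces in $\R^3$ one has $K^\perp=0$, and (\ref{1.2}) becomes (\ref{1.1}). The main step replaces the missing compactness: at a suitable scale, a point where $|K|-K^\perp$ is not small lies in a conformal disc of definite size.

We do not prove the strongest statement one could hope for, namely $|K|-|K^\perp|\le CR^{-2}$ with no hypothesis on $K^\perp$. Our result gives it when $K^\perp$ does not change sign. It also shows that a failure would require both signs of $K^\perp$ to concentrate at the same place, each with mass at least $2\pi$ in the limit.

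Section 2 expresses the second variation through the two spinors of the Weierstrass representation. Sections 3 and 4 treat a surface with one Gauss map in a hemisphere and construct the discs. Section 5 contains a local form of the theorem of [10]. The main estimate is proved in section 6, and its particular cases are collected in section 7. The Appendix lists the inequalities on minimal surfaces that we use.

\section{Weierstrass formulae and the second variation}

Throughout, $M$ is a connected oriented surface and $F:M\to\R^4$ is a minimal immersion. Balls $B_r(y)$ are open, intrinsic, and assumed to have compact closure. A domain is \emph{stable} if the second variation of area is non-negative for all normal fields compactly supported in it. Integrals are taken with respect to area, and $\|\cdot\|$ is the $L^2$ norm.

We write the Weierstrass formulae in the two-spinor matrix form of [11], with zero potential. The two Gauss maps are those of [12]. Put
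\begin{equation}
F=\begin{pmatrix}\zeta&-\overline w\\ w&\overline\zeta\end{pmatrix},
\qquad \zeta=X^1+iX^2,\quad w=X^3+iX^4 .
\end{equation}
The squared Euclidean norm is $|F|^2=\det F$, and $F^\dagger F=|F|^2I$. Since $F$ is conformal and harmonic, $\partial F$ is a holomorphic one-form with values in matrices of rank one. Its column and row spaces define the Gauss maps $g_1,g_2:M\to\CP^1$. Let $L_k=g_k^*\mathcal O(1)$, with the standard metric and connection. Then
\begin{equation}\label{2.2}
\partial F=ab^T,\qquad \db F=a^*b^{*T},\qquad |a|=|b|=1 .
\end{equation}
Here $a=(a_1,a_2)^T$ and $b=(b_1,b_2)^T$ are the tautological pairs of holomorphic sections of $L_1$ and $L_2$, and $a^*=(-\overline a_2,\overline a_1)^T$. One has $g_1=a_2/a_1$ and $g_2=b_2/b_1$. Rotations of $\R^4$ act on $a$ and $b$ by independent elements of $SU(2)$. The reflection $F\mapsto F^T$ interchanges $a$ and $b$.

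Formula (\ref{2.2}) identifies $L_1L_2$ with the canonical bundle, and the metrics identify $\overline L_k$ with $L_k^{-1}$. We regard the covariant derivatives $\partial$ and $\db$ as operators between the bundles $L_1^jL_2^k$. On functions $\Delta=4\partial\db$. Since $a$ and $b$ are holomorphic of unit length,
\begin{equation}\label{2.3}
\partial a=A_1a^*,\quad \db a^*=-\overline A_1a,\qquad
\partial b=A_2b^*,\quad \db b^*=-\overline A_2b ,
\end{equation}
where $A_1$ and $A_2$ are sections of $L_1^3L_2$ and $L_1L_2^3$. Put $e_k=|A_k|^2$. Applying $\db$ to the first and third formulae, one finds that $A_1$ and $A_2$ are holomorphic and that
\begin{equation}\label{2.4}
\partial\db-\db\partial=je_1+ke_2\qquad\text{on }L_1^jL_2^k .
\end{equation}
We give $\CP^1$ the metric $|dg|^2/(1+|g|^2)^2$, of total area $\pi$. Then $g_k$ multiplies lengths by $|A_k|$.

A normal field has the form $V=s\,a^*b^T-\overline s\,ab^{*T}$, where $s$ is a section of $L_1L_2^{-1}$ and $|V|=|s|$. So
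\begin{equation}\label{2.5}
K=-2(e_1+e_2),\qquad K^\perp=2(e_1-e_2),\qquad |K|-K^\perp=4e_2 ,
\end{equation}
which fixes our sign for $K^\perp$. From (\ref{2.3}) one gets
\[
\partial V=\partial s\;a^*b^T-\partial\overline s\;ab^{*T}
+(sA_2-\overline sA_1)\,a^*b^{*T}.
\]
The last term is the tangential part. Hence, using (\ref{2.4}), the second variation of area is
\[
2\int\left(|\partial s|^2+|\db s|^2-|sA_2-\overline sA_1|^2\right)
=4q(s)+4\,\mathrm{Re}\int\overline A_1A_2s^2 ,
\]
where
\begin{equation}
q(s)=\int\left(|\db s|^2-e_2|s|^2\right)=\int\overline s\,\mathcal Ls,
\qquad \mathcal L=-\partial\db-e_2 .
\end{equation}
Multiplying $s$ by constant phases, we see that on a stable domain $|\int\overline A_1A_2s^2|\le q(s)$. Polarization and scaling give
\begin{equation}\label{2.7}
q(s)\ge0,\qquad
\left|\int\overline A_1A_2\,ss'\right|\le q(s)^{1/2}q(s')^{1/2}\le\|\db s\|\,\|\db s'\|
\end{equation}
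for all compactly supported Lipschitz sections $s$ and $s'$.

Finally, let $U$ be either the matrix $I$ or the matrix $F-F(x)$, where $x$ is a fixed point. Put $u=U\overline b$. Formulae (\ref{2.2}) and (\ref{2.3}) give $(\db F)\overline b=0$ and $(\partial F)\db\,\overline b=0$. Therefore
\begin{equation}\label{2.8}
|u|^2=|U|^2,\quad |\db u|^2=e_2|U|^2,\quad u^\dagger\db u=0,\quad
\partial\db u=-e_2u ,
\end{equation}
where $|I|=1$. For a compactly supported section $\sigma$ of $L_1$ it follows that
\begin{gather}
q(\sigma u_1)+q(\sigma u_2)=\int|U|^2|\db\sigma|^2,\label{2.9}\\
\mathcal L(\sigma u_i)=-\partial(u_i\db\sigma)-\partial\sigma\,\db u_i .\label{2.10}
\end{gather}
Summing the second variation over projections of constant vectors, as in the case $U=I$, is an idea of Micallef [6].

\section{Surfaces with one Gauss map in a hemisphere}

In this section and the next, $B_1=B_1(y)$ is stable and $g_2(B_1)$ lies in the closed hemisphere centred at $g_2(y)$. We write $g=g_2$. After a rotation
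\begin{equation}
a_2(y)=0,\qquad g(y)=0,\qquad |g|\le1,\qquad |b_1|^2\ge\tfrac12 .
\end{equation}
Let $d$ be the intrinsic distance to $y$, and let $\rho=|F-F(y)|\le d$. Constants $C$ are universal.

Since $\partial g=A_2/b_1^2$, the inequality $q(\sigma/b_1)\ge0$ gives the first of the estimates
\begin{equation}\label{3.2}
\|\sigma\,\partial g\|\le2\|\db\sigma\|,\qquad
\|\eta\,\partial g\|\le\|\nabla\eta\| .
\end{equation}
Here $\sigma$ is a section of $L_1$ and $\eta$ is a real function, both compactly supported in $B_1$. The second estimate follows from the first on taking $\sigma=\eta a_1$ and $\sigma=\eta a_2$.

Fix a holomorphic coordinate $z$ that vanishes at $y$ and has unit speed there. For $0<s\le1$ let $\mathcal P_s$ consist of the holomorphic functions $\phi$ on $B_s\setminus\{y\}$ with $\phi=1/z+O(1)$ at $y$. Put
\begin{equation}
m(s)=\inf_{\phi\in\mathcal P_s}\|\rho\phi\|_{L^2(B_s)},\qquad
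s_j=2^{-j},\qquad \mu_j=m(s_j)/s_j^2 .
\end{equation}
The number $m(s)$ is finite by the Mittag-Leffler theorem on the open Riemann surface $M$ [13]. For $\phi\in\mathcal P_s$ the function $\rho|\phi|$ is locally Lipschitz and equals $1$ at $y$. It is subharmonic, because its logarithm is subharmonic by (\ref{A.1}). Hence $m(s)>0$ by (\ref{A.2}).

We first construct a dual section. Let $\mathcal E$ be the space of smooth compactly supported sections of $L_1$ on $B_1$ that are holomorphic near the finite set $\{\rho=0\}$. There is $\sigma\in\mathcal E$ with
\begin{equation}\label{3.4}
|\sigma(y)|=1,\qquad \|\db\sigma\|\le\|\db\sigma/\rho\|\le2\pi/\mu_0 .
\end{equation}
Indeed, otherwise $\pi|\sigma(y)|\le\frac12\mu_0\|\db\sigma/\rho\|$ on $\mathcal E$. The Hahn--Banach theorem then gives a section $\tau$ of $L_2$ with
\[
\|\rho\tau\|\le\tfrac12\mu_0,\qquad
\int\tau\,\db\sigma=-\pi\,\frac{\sigma b_1}{\partial z}(y)\quad(\sigma\in\mathcal E).
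\]
This section is holomorphic away from $\{\rho=0\}$. It has at most simple poles, since $\rho\tau\in L^2$. The same identity determines the residues and shows that $\tau/b_1\in\mathcal P_1$. But $\|\rho\tau/b_1\|\le\mu_0/\sqrt2<m(1)$, which is impossible.

Now let $\psi$ be a compactly supported function on $B_1$. Assume that it is locally Lipschitz away from $y$, and meromorphic near $y$ with principal part $1/z$. By $\db\psi$ we mean its derivative away from $y$. The section $s'=a_2\psi/b_1$ has no pole, since $a_2(y)=0$. Take $s=\sigma/b_1$. Using $\overline A_1a_2=-\db\,\overline a_1$ and integrating by parts, one obtains
\[
\int\overline A_1A_2\,ss'
=\pi\left(\overline a_1\sigma\frac{dg}{dz}\right)(y)
+\int\overline a_1\,\partial g\,(\sigma\,\db\psi+\psi\,\db\sigma).
\]
Together with (\ref{2.7}), (\ref{3.2}) and (\ref{3.4}), this gives
\begin{equation}\label{3.5}
|A_2(y)|\le\frac C{\mu_0}\left(\|\db\psi\|+\|\rho\psi\,\partial g\|\right).
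\end{equation}

We build $\psi$ from many scales. Choose $\phi_j\in\mathcal P_{s_j}$ with $\|\rho\phi_j\|\le2m(s_j)$. Inequality (\ref{A.4}), with a cut-off on an annulus, gives
\begin{equation}\label{3.6}
\|\phi_j\|_{L^2(s_j/4\le d\le3s_j/4)}\le Cs_j\mu_j .
\end{equation}
Let $\chi_j$ equal $1$ for $d\le s_j/4$, vanish for $d\ge s_j/2$, and be affine in $d$ in between. Then $\|\phi_j\nabla\chi_j\|\le C\mu_j$. By (\ref{3.2}) and (\ref{A.3}),
\[
\|\rho\chi_j\phi_j\,\partial g\|\le\|\nabla(\chi_j\rho|\phi_j|)\|
\le\|\rho\phi_j\nabla\chi_j\|\le Cs_j\mu_j .
\]
Put
\[
\psi=\sum_{j=0}^J\lambda_j\chi_j\phi_j,\qquad
\lambda_j=\frac{\mu_j^{-2}}S,\qquad S=\sum_{j=0}^J\mu_j^{-2}.
\]
The gradients $\nabla\chi_j$ have essentially disjoint supports, and $\sum\lambda_j^2\mu_j^2=1/S$. So both norms in (\ref{3.5}) are at most $CS^{-1/2}$. Letting $J\to\infty$, we arrive at

\begin{proposition}\label{P3}
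Let $B_1(y)$ be stable, and let $g_2(B_1(y))$ lie in the closed hemisphere centred at $g_2(y)$. Then
\begin{equation}\label{3.7}
|A_2(y)|^2\sum_{j\ge0}\frac{\mu_0^2}{\mu_j^2}\le C_0^2
\end{equation}
with a universal constant $C_0$. In particular $|A_2(y)|\le C_0$.
\end{proposition}

\section{Conformal discs of definite size}

When $A_2(y)$ is not small, the terms with $j>0$ in (\ref{3.7}) restrict the geometry near $y$. They force an almost extremal function in $\mathcal P_1$ to be a coordinate on a set of definite size. We denote the unit disc by $\D$.

\begin{proposition}\label{P4}
For each $\varepsilon>0$ there is $r(\varepsilon)>0$ with the following property. Assume the hypotheses of Proposition \ref{P3}, and let $|A_2(y)|\ge\varepsilon$. Then there is a holomorphic embedding $\iota:\D\to B_{1/2}(y)$ with $\iota(0)=y$ and
\begin{equation}
\max_{|z|\le1/2}|F(\iota(z))-F(y)|\ge r(\varepsilon).
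\end{equation}
\end{proposition}

To prove this, take $\phi=\phi_0$. By (\ref{3.6}) and (\ref{A.2}) there is a number $\Lambda=C\mu_0$ with $|\phi|<\Lambda$ on $\{3/8\le d\le5/8\}$. So $\Lambda/\phi$ maps the set $\{x\in B_{1/2}:|\phi(x)|>\Lambda\}$, which contains $y$, properly to $\D$. It has exactly one zero, and this zero is simple. Hence it is biholomorphic. Let $\iota$ be its inverse, and let $r$ be the maximum of $\rho$ on
\[
\iota(\{|z|\le1/2\})=B_{1/2}\cap\{|\phi|\ge2\Lambda\}.
\]
It remains to bound $r$ from below.

Let $\chi$ equal $1$ for $d\le3/8$, vanish for $d\ge1/2$, and be affine in $d$ in between. Put
\[
\eta_1=\chi\min(|\phi|,2\Lambda),\qquad \eta_2=\chi\rho|\phi| .
\]
Inequality (\ref{A.3}) gives $\|\nabla\eta_2\|\le C\mu_0$. For $\eta_1$ we integrate by parts on $\{|\phi|<2\Lambda\}$, where $|\phi|$ is subharmonic. The boundary curve is $\Gamma=\iota(\{|z|=1/2\})$, and $\chi=1$ on it. Thus
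\[
\|\nabla\eta_1\|^2\le\|\phi\nabla\chi\|^2+\int_\Gamma|\phi|\,\big|\nabla|\phi|\big|
=\|\phi\nabla\chi\|^2+2\pi(2\Lambda)^2\le C\mu_0^2 .
\]

Suppose that $r\le4^{-J}$, and let $2\le j\le J$. At each point of $B_{s_j}$ either $|\phi|<2\Lambda$ or $\rho\le s_j^2$. So (\ref{A.5}) gives
\[
m(s_j)^2\le\int_{B_{s_j}}\rho^2|\phi|^2
\le s_j^2\int_{\{\rho\le s_j\}}\eta_1^2+\int_{\{\rho\le s_j^2\}}\eta_2^2
\le C\,j\,s_j^4\,\mu_0^2 .
\]
That is, $\mu_j^2\le Cj\mu_0^2$. Substituting in (\ref{3.7}), one gets
\[
\varepsilon^2\sum_{j=2}^J\frac1j\le C .
\]
Since the harmonic series diverges, this bounds $J$ in terms of $\varepsilon$. The proposition is proved.

\section{Limits of discs on large stable surfaces}

The next statement is a local form of the theorem of [10], where a duality argument based on the index form is also used. We give a full proof, because we have no control of the surfaces outside one disc.

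\begin{proposition}\label{P5}
Let $B_{R_n}(y_n)\subset M_n$ be stable, with $R_n\to\infty$. Let $\iota_n:\D\to B_1(y_n)$ be holomorphic embeddings such that $F_n\circ\iota_n$ converges locally smoothly to a map $F$. Then $A_1A_2=0$ at every point where $F$ is an immersion.
\end{proposition}

Suppose that $A_1A_2\ne0$ at such a point $z_0$. After a rotation, there is a small closed disc $D$ centred at $z_0$ on which $F$ is an embedding and $A_1$, $A_2$, $b_1$ do not vanish. We identify $D$ with $\iota_n(D)$, take $n$ large, and omit the index $n$. All the geometric quantities converge smoothly on $D$, so the constants below do not depend on $n$. Put $x=\iota(z_0)$ and $\rho=|F-F(x)|$, and let $d$ be the distance to $x$. The ball $B=B_R(x)$ is stable for $R=R_n-1$.

Let $\sigma$ be a compactly supported section of $L_1$ on $B$. Wherever $e_2|U|^2\neq0$, formulae (\ref{2.4}), (\ref{2.8}) and (\ref{2.10}) give
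\[
e_1\sigma=\partial\db\sigma-\db\partial\sigma,\qquad
\partial\sigma=-\sum_i\frac{\overline{\db u_i}}{e_2|U|^2}
\left(\mathcal L(\sigma u_i)+\partial(u_i\db\sigma)\right).
\]
Let $\beta$ be a smooth section of $L_1^{-1}$ supported in the interior of $D$, with derivatives bounded independently of $n$. In the case $U=F-F(x)$, assume also that $\beta$ vanishes on a fixed neighbourhood of $z_0$. Multiply the first formula by $\beta/e_1$, insert the second and integrate by parts. The result is
\[
\int\sigma\beta=\sum_iq(\sigma u_i,s_i)+\int\kappa\,\db\sigma .
\]
Here $q(\cdot,\cdot)$ is the Hermitian form of $q$. The sections $s_i$ and $\kappa$ are independent of $\sigma$, supported in $\mathrm{supp}\,\beta$, and bounded in $C^1$. Since $q\ge0$, the Cauchy--Schwarz inequality and (\ref{2.9}) yield
\begin{equation}\label{5.1}
\left|\int\sigma\beta\right|\le C\,\big\||U|\,\db\sigma\big\| .
\end{equation}
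Interchanging $a$ and $b$ and taking $U=I$, we have likewise
\begin{equation}\label{5.2}
\left|\int\tau\beta'\right|\le C\|\db\tau\|
\end{equation}
for compactly supported sections $\tau$ of $L_2$ on $B$. Here $\beta'$ is a section of $L_2^{-1}$ supported in the interior of $D$, with uniformly bounded derivatives.

Fix a smooth cut-off $\chi$ in $D$ that equals $1$ near $z_0$. Apply (\ref{5.1}) with $|U|=\rho$ and $\beta=b_1\db\chi$. By the Hahn--Banach theorem there is a section $\tau_1$ of $L_2$ on $B$ with
\[
\db\tau_1=b_1\db\chi,\qquad \|\tau_1/\rho\|\le C .
\]
It is smooth, and it vanishes at $x$ because $\rho^{-2}$ is not integrable there. So $\tau=\chi b_1-\tau_1$ is holomorphic on $B$. Since $\rho\le d$, it satisfies
\[
(\tau/b_1)(x)=1,\qquad \|\tau/(1+d)\|\le C .
\]

Let $\eta$ equal $1$ for $1+d\le\sqrt R$, vanish for $1+d\ge R$, and be affine in $\log(1+d)$ in between. Then $\|\db(\eta\tau)\|\le C/\log R$. Take
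\[
\beta'=\frac{\db\chi\;\partial z}{b_1\,(z-z_0)} .
\]
Cauchy's formula gives $\int\eta\tau\beta'=-\pi$. So (\ref{5.2}) reads $\pi\le C/\log R$, which is false for large $n$. This proves the proposition.

\section{The curvature estimate}

We can now show that $A_2$ becomes large only near almost complex pieces of the surface whose second Gauss map covers almost the whole sphere.

\begin{theorem}\label{T}
For each $\delta\in(0,1)$ there is a constant $C(\delta)$ with the following property. Let $B_R(y)$ be a stable ball in an oriented minimal surface in $\R^4$, and put
\begin{equation}
G=\left\{x\in B_R(y):\ |A_1|\le\delta|A_2|,\quad |A_2|\ge\frac1{\delta R}\right\}.
\end{equation}
If the set $g_2(G)\subset\CP^1$ has area at most $\pi-\delta$, then
\begin{equation}
|A_2(y)|\le C(\delta)/R .
\end{equation}
\end{theorem}

Suppose not. Then there is a sequence of surfaces satisfying the hypotheses with $R=1$, with sets $G_n$, such that $|A_2(y_n)|\to\infty$. We pass to subsequences without changing notation.

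\medskip
\emph{Choice of scale.} Let $\ell(x)$ be the largest $r\le1-\mathrm{dist}(x,y_n)$ such that $g_2(B_r(x))$ lies in the closed hemisphere centred at $g_2(x)$. Proposition \ref{P3} gives $|A_2|\le C_0/\ell$, so $\ell(y_n)\to0$.

We use the standard point selection. Choose $N_n\to\infty$ with $N_n\ell(y_n)\le1/8$. Starting from $y_n$, replace the current point $x$ by a point of $B_{N_n\ell(x)}(x)$ where $\ell<\ell(x)/2$, as long as such a point exists. The points stay in $B_{1/2}(y_n)$, where $\ell$ has a positive lower bound. So the process stops at some $x_n$, and $\ell(x_n)\to0$. Rescale so that $\ell(x_n)=1$. Then
\begin{equation}\label{6.3}
\ell\ge\tfrac12,\qquad |A_2|\le2C_0\qquad\text{on }B_{N_n}(x_n).
\end{equation}
In the new units the lower bound for $|A_2|$ in the definition of $G_n$ tends to zero.

Since $\ell(x_n)$ is maximal, there is a minimizing unit speed geodesic $c_n$ from $x_n$, of length at most $1$, along which $g_2$ reaches the boundary of the hemisphere. Thus $\int_{c_n}|A_2|\ge\pi/4$. By (\ref{6.3}), the sets
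\[
E_n=\{t:\ |A_2(c_n(t))|\ge\tfrac12\}\subset[0,1]
\]
have measure bounded from below.

\medskip
\emph{Limit discs.} Let $p_n$ be points at bounded distance from $x_n$ with $|A_2(p_n)|\ge\varepsilon>0$. Proposition \ref{P4}, scaled to the balls $B_{1/2}(p_n)$, gives embeddings $\iota_n:\D\to B_{1/4}(p_n)$ with $\iota_n(0)=p_n$. The bounded harmonic maps $F_n\circ\iota_n-F_n(p_n)$ converge locally smoothly to a conformal harmonic map $F$. It satisfies
\begin{equation}\label{6.4}
F(0)=0,\qquad |F|\le\tfrac14,\qquad
\max_{|z|\le1/2}|F|\ge\tfrac12r(\varepsilon/2).
\end{equation}
In particular its zeros and its branch points are isolated. The maps $g_2\circ\iota_n$ take values in hemispheres, so they converge to a holomorphic map $\gamma$. Away from the branch points, $\gamma$ is the second Gauss map of $F$. We call $(F,\gamma)$ a limit disc at $p_n$.

There is a limit disc with non-constant $\gamma$. To see this, take a weak limit of Lebesgue measure restricted to $E_n$, and a point $t_0$ of its support. Choose $t_n\in E_n$ with $t_n\to t_0$, and put $p_n=c_n(t_n)$. The limit $F$ does not vanish on some circle $|z|=r_1$. Hence $\iota_n(\{|z|<r_1\})$ contains a ball of fixed radius about $p_n$. It therefore contains $c_n(t)$ for all parameters $t$ in a fixed neighbourhood $T$ of $t_0$.

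Suppose that $\gamma$ is constant. Surround the finitely many branch points in $\{|z|\le r_1\}$ by discs of small radius $\theta$. On the rest of $\{|z|\le r_1\}$, $|A_2\circ\iota_n|$ tends uniformly to zero. The image of each small disc has intrinsic diameter $O(\theta)$, so a minimizing geodesic spends time $O(\theta)$ in it. As $\theta$ is arbitrary, the measure of $E_n\cap T$ tends to zero. This contradicts the choice of $t_0$.

Consider any limit disc with non-constant $\gamma$. Call $z\in\D$ \emph{good} if it is not a branch point and $A_2(z)\ne0$. The remaining points form a discrete set. Proposition \ref{P5} gives $A_1=0$ at good points. Consequently $\iota_n$ maps each compact set of good points into $G_n$ for large $n$.

\medskip
\emph{A subharmonic function.} As in the classical theory of the Gauss map [14], an omitted set supplies a bounded potential. Let $P_n=\CP^1\setminus g_2(G_n)$, whose area $|P_n|$ is at least $\delta$. Solve on the sphere
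\[
\Delta h_n=1-\frac{\pi}{|P_n|}\,1_{P_n},\qquad \int h_n=0 .
\]
The right-hand sides are uniformly bounded. So $h_n$ converges uniformly to a function $h$ with $|h|\le H=H(\delta)$.

Let $z$ be a good point of a limit disc. By Hurwitz's theorem, a fixed neighbourhood of $\gamma(z)$ lies in $g_2(G_n)$ for large $n$. Hence $\Delta h=1$ there. Also, (\ref{2.4}) gives $\Delta\log|A_2|=-2(e_1+3e_2)=-6e_2$ at good points. Therefore the function
\[
v=\log|A_2|+7\,h\circ\gamma
\]
satisfies
\begin{equation}\label{6.5}
\Delta v=e_2,\qquad v\le\log(2C_0)+7H
\end{equation}
at good points. Being bounded above, it extends to a subharmonic function on $\D$. Its Laplacian dominates the pull-back by $\gamma$ of the area form.

\medskip
\emph{Iteration.} Fix a good point of the first limit disc, and let $v_0$ be the value of $v$ there. Put $\varepsilon=\frac12\exp(v_0-7H)$. We claim that there is $\kappa>0$, depending only on $\varepsilon$, with the following property. If $z$ is a good point of a limit disc and $v(z)\ge v_0$, then some further limit disc has a good point where $v\ge v(z)+\kappa$. Finitely many applications of the claim contradict the upper bound in (\ref{6.5}).

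To prove the claim, note that $|A_2(z)|\ge2\varepsilon$, and take a new limit disc at $p_n=\iota_n(z)$. The surfaces converge smoothly on a ball of fixed radius about $p_n$. So the new $\gamma$ is non-constant, and the new function $v$ is continuous at $0$, with $v(0)$ equal to the old value $v(z)$. We now work on the new disc. All constants depend only on $\varepsilon$.

Write its induced metric as $\lambda^2|dz|^2$. The function $\log\lambda$ is subharmonic. By (\ref{6.4}) it is bounded above on $|z|\le3/4$, and bounded below at some point of $|z|\le1/2$. Poisson's inequality then bounds its mean over $|z|=3/4$ from below. The mean of $\log|A_2|$ over this circle is at least $v(0)-7H\ge\log\varepsilon$. Therefore
\[
\frac{|\gamma'|}{1+|\gamma|^2}=\lambda|A_2|\ge c>0
\]
somewhere on the circle. After a rotation $|\gamma|\le1$. The mean value inequality for $|\gamma'|^2$ now shows that the Laplacian of $v$ has mass at least $c'>0$ in $|z|<7/8$. By Jensen's formula, the mean of $v$ over $|z|=15/16$ is at least
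\[
v(0)+\frac{c'}{2\pi}\log\frac{15}{14}.
\]
All but finitely many points of this circle are good. This proves the claim and the theorem.

\section{Particular cases and sharpness}

On the set $G$ one has $K^\perp_-\ge2(1-\delta^2)e_2$. Hence
\[
\mathrm{Area}\,g_2(G)\le\int_Ge_2\le\frac1{2(1-\delta^2)}\int_{B_R(y)}K^\perp_- .
\]
Choosing $\delta$ small in terms of $\varepsilon$ and using (\ref{2.5}), one gets

\begin{corollary}\label{C1}
If $B_R(y)$ is stable and $\int_{B_R(y)}K^\perp_-\le2\pi-\varepsilon$ with $\varepsilon>0$, then
\[
(|K|-K^\perp)(y)\le C(\varepsilon)R^{-2}.
\]
\end{corollary}

The threshold is sharp. The surface $w=k\overline\zeta^{\,2}$, $k>0$, is a complex curve in the coordinates $(\zeta,\overline w)$, and so it is stable. It has $A_1=0$ and $g_2=-2k\zeta$. Thus $\int K^\perp_-<2\pi$ on every ball, while $|K|-K^\perp=16k^2$ at the origin.

Next, suppose that $K^\perp\ge-\Lambda$ with $\Lambda\ge0$. On the ball of radius $\min(R,\Lambda^{-1/2})$ the set $G$ with $\delta=1/2$ is empty. So we have an estimate valid on every stable surface.

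\begin{corollary}\label{C2}
There is a universal constant $C$ such that for every stable ball
\[
(|K|-K^\perp)(y)\le C\Big(R^{-2}+\sup_{B_R(y)}K^\perp_-\Big).
\]
\end{corollary}

For surfaces in $\R^3$ this is Schoen's estimate (\ref{1.1}).

Above the threshold, the estimate survives away from finitely many points.

\begin{corollary}
Let $\Omega$ be a relatively compact stable domain. There is a set $S\subset\Omega$ of at most $\frac1\pi\int_\Omega K^\perp_-$ points such that
\[
(|K|-K^\perp)(x)\le C\,\mathrm{dist}(x,S\cup\partial\Omega)^{-2}
\]
on $\Omega\setminus S$, with a universal constant $C$.
\end{corollary}

Indeed, call a ball in $\Omega$ heavy if the integral of $K^\perp_-$ over it is at least $\pi$. Select disjoint heavy balls successively, each with radius at most twice the infimum of the radii still available. The process stops after at most $\frac1\pi\int_\Omega K^\perp_-$ steps. Let $S$ be the set of centres. Any heavy ball $B_r(x)$ meets a selected ball of radius at most $2r$, so $\mathrm{dist}(x,S)<3r$. Hence the ball of radius $\frac13\mathrm{dist}(x,S\cup\partial\Omega)$ about $x$ is not heavy, and Corollary \ref{C1} applies to it.

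A reflection of $\R^4$ reverses the sign of $K^\perp$. Applying Corollary \ref{C1} to the surface or to its mirror image gives

\begin{corollary}
Let $B_R(y)$ be stable. Suppose that the positive part or the negative part of $K^\perp$ has integral at most $2\pi-\varepsilon$ over this ball. Then
\begin{equation}\label{7.1}
(|K|-|K^\perp|)(y)\le C(\varepsilon)R^{-2}.
\end{equation}
This holds in particular if $K^\perp$ does not change sign, or if $\int|K^\perp|\le4\pi-2\varepsilon$.
\end{corollary}

Our argument does not exclude simultaneous concentration of both signs of $K^\perp$. We expect that it cannot occur, and propose

\begin{conjecture}
The estimate (\ref{7.1}) holds with a universal constant on every oriented stable minimal surface in $\R^4$.
\end{conjecture}

\section*{Appendix. Inequalities on minimal surfaces}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

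The following facts do not use stability. Let $\rho=|F-F(y)|$. Minimality gives $\Delta\rho^2=4$, and $|\nabla\rho|\le1$. Hence for $t>0$
\begin{equation}\label{A.1}
\Delta\log\sqrt{\rho^2+t^2}\ge\frac{2t^2}{(\rho^2+t^2)^2}.
\end{equation}
In particular $\log\rho$ is subharmonic.

Let $f\ge0$ be locally Lipschitz and subharmonic. The Michael--Simon inequality [15] states that $\|\eta\|\le C\int|\nabla\eta|$ for compactly supported functions on a minimal surface in $\R^4$, with universal $C$. By Moser iteration it gives
\begin{equation}\label{A.2}
f(x)\le Cr^{-1}\|f\|_{L^2(B_r(x))}.
\end{equation}
For a compactly supported Lipschitz function $\chi$, integration by parts gives
\begin{equation}\label{A.3}
\|\nabla(\chi f)\|\le\|f\nabla\chi\| .
\end{equation}

If in addition $|\nabla\chi|\le L$, then
\begin{equation}\label{A.4}
\|\chi f\|\le3L\,\|\rho f\|_{L^2(\mathrm{supp}\,\chi)}.
\end{equation}
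Indeed, $\Delta\rho^2=4$ gives $2\|\chi f\|^2\le\int\rho\,|\nabla(\chi^2f^2)|$. One has
\[
\nabla(\chi^2f^2)=2f\,\nabla(\chi^2f)-f^2\nabla\chi^2,
\]
and by (\ref{A.3}) both $\|\nabla(\chi^2f)\|$ and $\|f\nabla\chi^2\|$ are at most $2L\|\chi f\|$.

Finally, for a compactly supported Lipschitz function $\eta$ on $B_1(y)$ and $0<t\le1$,
\begin{equation}\label{A.5}
\int_{\{\rho\le t\}}\eta^2\le2t^2\log(4/t)\,\|\nabla\eta\|^2 .
\end{equation}
To see this, put $\omega=\log(4/\sqrt{\rho^2+t^2})$, so that $0<\omega\le\log(4/t)$. Integration by parts gives $\int\eta^2(-\Delta\omega)/\omega\le\|\nabla\eta\|^2$. By (\ref{A.1}), $-\Delta\omega$ is non-negative everywhere and is at least $1/(2t^2)$ on $\{\rho\le t\}$.

\begin{center}\textbf{REFERENCES}\end{center}

\begin{enumerate}
\item R. Schoen, \textit{Estimates for stable minimal surfaces in three dimensional manifolds}, in: \textit{Seminar on Minimal Submanifolds}, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, pp. 111--126.

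\item M. do Carmo and C.K. Peng, \textit{Stable complete minimal surfaces in $\R^3$ are planes}, Bull. Amer. Math. Soc. 1:903--906, (1979).

\item D. Fischer-Colbrie and R. Schoen, \textit{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33:199--211, (1980).

\item A.V. Pogorelov, \textit{On the stability of minimal surfaces}, Soviet Math. Dokl. 24:274--276, (1981).

\item T.H. Colding and W.P. Minicozzi II, \textit{A Course in Minimal Surfaces}, Amer. Math. Soc., Providence, 2011.

\item M.J. Micallef, \textit{Stable minimal surfaces in Euclidean space}, J. Diff. Geom. 19:57--84, (1984).

\item A. Fraser and R. Schoen, \textit{Stability and largeness properties of minimal surfaces in higher codimension}, arXiv:2303.07423, (2023).

\item N. Edelen, L.A. Franco Reyna and P. Minter, \textit{Entire area-minimizing surfaces in $\R^4$ are algebraic}, arXiv:2602.02997, (2026).

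\item C. Li and Y. Wang, \textit{Holomorphicity and sharp systolic estimates for stable minimal surfaces}, arXiv:2611.41897, (2026).

\item \textit{Complete stable minimal surfaces in $\R^4$ are holomorphic}, preprint, arXiv:2612.21105, (2026).

\item B.G. Konopelchenko and G. Landolfi, \textit{Induced surfaces and their integrable dynamics. II. Generalized Weierstrass representations in 4D spaces and deformations via DS hierarchy}, Stud. Appl. Math. 104:129--169, (2000).

\item D.A. Hoffman and R. Osserman, \textit{The Gauss map of surfaces in $\R^3$ and $\R^4$}, Proc. London Math. Soc. (3) 50:27--56, (1985).

\item O. Forster, \textit{Lectures on Riemann Surfaces}, Springer, New York, 1981, \S26.

\item R. Osserman, \textit{A Survey of Minimal Surfaces}, 2nd ed., Dover, New York, 1986.

\item J.H. Michael and L.M. Simon, \textit{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26:361--379, (1973).
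\end{enumerate}

\end{document}
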